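\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\QQ}{\mathfrak{Q}}
\newcommand{\dist}{\mathfrak{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\title{A penalized exponential risk bound without chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
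We give a short proof of the penalized exponential bound for the quasi maximum
likelihood due to Spokoiny (2009). Its features are as follows.
(1) It uses no chaining, nets or covering numbers. The only probabilistic tools are
the inequalities of Jensen and H\"older.
(2) The conditions, the range of the parameters and the constants of the original
theorem are retained, and the entropy of the unit ball in $\R^p$ is replaced by the
smaller value $1.34\,p$.
(3) Every convex parameter set is covered. For $\R^p$ we obtain the bound as
originally stated. For any other convex set that statement fails for some penalty,
and the proof supplies the missing boundary term.

\medskip\noindent
\emph{Keywords:} exponential risk bound, quasi maximum likelihood, supremum of a
random field.
\end{abstract}

\section{Introduction}

A quasi maximum likelihood estimate maximizes a random field, and its accuracy is
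governed by the supremum of this field. \citet{IH} give the classical account.
\citet{GS} and \citet{S09} developed a finite sample approach which needs neither a
correct model nor independent observations. They normalize the field to have
exponential moment one at each point, and ask which penalty keeps an exponential
moment of the supremum bounded. For smooth fields the answer is Theorem~2.1 of
\citet{S09}, the main result of that paper.

The original proof has three layers. Chaining along dyadic nets bounds the field on a
ball. An integral of local maxima then bounds the global maximum. Finally, increments,
volumes and covering numbers are estimated in the geometry induced by the gradient.
The later treatments known to us keep the multiscale step and replace nets by averages
over dyadic balls, in the spirit of \citet{Be}; see the supplement to \citet{S12} and
the appendix of \citet{BS}.

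The aim of this paper is to prove the theorem with one scale only. We attach a small
ellipsoid to every point and compare the field at two points whose ellipsoids overlap.
The comparison passes through the midpoint of two random points of the overlap, and it
loses a power of the relative volume of the overlap. A second moment inequality for
overlapping sets absorbs this loss and yields the global bound.

Several ideas behind these steps are known. Integrating the gradient along segments
that end in an average is the standard route to Morrey's inequality
\citep[Chapter~7]{GT}, and integral bounds for paths of random processes go back at
least to \citet{GRR}. Bounding all local averages by one fixed integral through
Jensen's inequality is the PAC-Bayesian device; see \citet{Ca} and \citet{Zh}. Our
second moment computation is of the kind used by \citet{CE} and \citet{MS}. It pairs
the point of maximum with a second index carrying the same weights, as do the couplings
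with equal marginals of \citet{Liu}. The use of H\"older's inequality to separate the
value of the field from its increments comes from \citet{GS} and \citet{S09}. We do not
know of an earlier source for Theorems~\ref{Tlocal} and~\ref{Tglobal} below. No result
of the cited works is used in the proofs.

The set-up is as follows. Let $\LL(\theta)$ be a random field with finite mean on a
convex set $\Theta\subseteq\R^p$ with nonempty interior. The standard example is a
multiple of a quasi log-likelihood. The target $\theta_0$ maximizes $\E\LL(\theta)$,
and the estimate $\widetilde\theta$ maximizes $\LL(\theta)$. We write
$\LL(\theta,\theta_0)=\LL(\theta)-\LL(\theta_0)$ and
$\zeta(\theta)=\LL(\theta)-\E\LL(\theta)$. As in \citet{S09}, the paths of $\zeta$ are
differentiable and absolutely continuous, so an increment of $\zeta$ is the integral
of $\nabla\zeta$ along a segment. Convexity of $\Theta$ is implicit in that paper,
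whose distance is defined by integration along segments.

Section~\ref{Smain} states the bound, explains the role of the boundary and records
the statistical consequences. Section~\ref{Sproof} contains the whole proof.

\section{Exponential bound for the penalized likelihood}
\label{Smain}

The conditions are those of \citet{S09}. Let $V(\theta)$ be a continuous function with
values in the symmetric positive definite matrices, and put
\[
 \|v\|_\theta^2\eqdef v^\top V(\theta)v,
 \qquad
 \dist^2(\theta,\theta')\eqdef
 \int_0^1\|\theta'-\theta\|^2_{\theta+t(\theta'-\theta)}\,dt .
\]
The function $\dist$ is symmetric in its arguments.

\begin{description}
\item[$(E)$] \emph{The rate function
$\MM(\theta,\theta_0)\eqdef-\log\E\exp\{\LL(\theta,\theta_0)\}$ is finite on $\Theta$.}

\item[$(ED)$] \emph{For some $\lambda^*>0$, all $|\lambda|\le\lambda^*$, all
$\theta\in\Theta$ and all $\gamma\ne0$,}
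\[
 \log\E\exp\bigl\{2\lambda\,\gamma^\top\nabla\zeta(\theta)/\|\gamma\|_\theta\bigr\}
 \le2\lambda^2 .
\]

\item[$(V)$] \emph{For some $\epsilon>0$ and $\nu_1\ge1$, the inequality
$\dist(\theta,\theta')\le\epsilon$ implies $V(\theta)\le\nu_1V(\theta')$.}
\end{description}

Denote by $|A|$ the volume of a set $A$ and by $\omega_p$ the volume of the unit ball.
The entropy number of this ball is $\mathbb{Q}_p=\sum_{k\ge1}2^{-k}\log n_k$, where
$n_k$ is the least number of balls of radius $2^{-k}$ that cover it. It is needed only
to compare results. Since $n_k\ge2^{kp}$ by volume, we have $\mathbb{Q}_p\ge p\log4$.

For a nonrandom penalty $\pen:\Theta\to(-\infty,\infty]$ and $\varrho\in(0,1)$, define
$\pen_\epsilon(x)=\inf\{\pen(\theta):\dist(\theta,x)\le\epsilon\}$ and
\[
 \HH_\epsilon(\varrho)\eqdef\log\Bigl\{\omega_p^{-1}\epsilon^{-p}
 \int_\Theta\sqrt{\det V(x)}\,e^{-\varrho\pen_\epsilon(x)}\,dx\Bigr\}.
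\]
Theorem~2.1 of \citet{S09} asserts that, if $\varrho\epsilon/(1-\varrho)\le\lambda^*$
and $\HH_\epsilon(\varrho)<\infty$, then the value
\[
 \QQ(\varrho)\eqdef\E\exp\Bigl\{\sup_{\theta\in\Theta}\varrho
 \bigl[\LL(\theta,\theta_0)+\MM(\theta,\theta_0)-\pen(\theta)\bigr]\Bigr\}
\]
satisfies
\begin{equation}
\label{original}
 \log\QQ(\varrho)\le\frac{2\epsilon^2\varrho^2}{1-\varrho}
 +(1-\varrho)\mathbb{Q}_p+\HH_\epsilon(\varrho)+p\log\nu_1 .
\end{equation}
This tacitly assumes that the boundary of $\Theta$ does not cut the local balls. The
next example shows that the assumption cannot be dropped.

\begin{example}
\label{Exboundary}
Let $\Theta\ne\R^p$ and take the nonrandom field
$\LL(\theta)=-\|\theta-\theta_0\|^2$. The conditions hold with $V\equiv I$,
$\nu_1=\lambda^*=1$ and any $\epsilon$, and
$\LL(\theta,\theta_0)+\MM(\theta,\theta_0)\equiv0$. Choose $\varrho$ close to one, and
then an admissible $\epsilon$ so small that the first two terms of \eqref{original}
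add up to less than $0.2$. By the supporting hyperplane theorem, there is a point
$\theta^*\in\Theta$ such that $\Theta$ fills at most $2/3$ of the ball of radius
$\epsilon$ around $\theta^*$. For $\pen(\theta)=n\|\theta-\theta^*\|$ we have
$\log\QQ(\varrho)=0$, whereas
$\limsup_{n\to\infty}\HH_\epsilon(\varrho)\le\log(2/3)<-0.4$. So \eqref{original} is
false for large $n$.
\end{example}

We measure the effect of the boundary by
\[
 \alpha\eqdef\inf_{\theta:\,\pen(\theta)<\infty}
 \frac{\bigl|\{x\in\Theta:\nu_1\|x-\theta\|_\theta^2\le\epsilon^2\}\bigr|}
      {\bigl|\{x\in\R^p:\nu_1\|x-\theta\|_\theta^2\le\epsilon^2\}\bigr|}\,.
\]
Thus $\alpha=1$ if $\Theta=\R^p$, and more generally if all these ellipsoids lie in
$\Theta$.

\begin{theorem}
\label{Tmain}
Assume $(E)$, $(ED)$ and $(V)$. Let $\varrho\in(0,1)$ satisfy
$\varrho\epsilon/(1-\varrho)\le\lambda^*$, and let $\HH_\epsilon(\varrho)<\infty$ and
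$\alpha>0$. Then, with $c_0=2^{3/2}e^{-3/4}<1.34$,
\begin{equation}
\label{main}
 \log\QQ(\varrho)\le\frac{2\epsilon^2\varrho^2}{1-\varrho}
 +(1-\varrho)c_0p+\HH_\epsilon(\varrho)+p\log\nu_1+\frac54\log\frac1\alpha .
\end{equation}
Since $c_0<\log4$, the bound \eqref{original} holds whenever $\alpha=1$, in particular
for $\Theta=\R^p$.
\end{theorem}

\subsection{Some corollaries}

The concentration and coverage bounds of \citet[Section~2.2]{S09} follow as they do
there, with $\QQ(\varrho)$ now estimated by \eqref{main}.

\begin{corollary}
For $A\subset\Theta$ put
$\mathfrak{z}(A)=\inf_{\theta\notin A}\{\MM(\theta,\theta_0)-\pen(\theta)\}$, and let
$\mathfrak{b}=\sup_\theta[\pen(\theta)-\MM(\theta,\theta_0)]_+$. Then, for any
$\mathfrak{z}>0$,
\[
 \Prob(\widetilde\theta\notin A)\le\QQ(\varrho)e^{-\varrho\mathfrak{z}(A)},
 \qquad
 \Prob\bigl(\LL(\widetilde\theta,\theta_0)>\mathfrak{z}\bigr)
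 \le\QQ(\varrho)e^{-\varrho(\mathfrak{z}-\mathfrak{b})}.
\]
\end{corollary}

\begin{proof}
We have $\LL(\widetilde\theta,\theta_0)\ge0$. So the supremum of
$\LL(\theta,\theta_0)+\MM(\theta,\theta_0)-\pen(\theta)$ is at least $\mathfrak{z}(A)$
on the first event and at least $\mathfrak{z}-\mathfrak{b}$ on the second. Apply
Markov's inequality.
\end{proof}

\subsection{Discussion}

\subsubsection*{The boundary term}
By Example~\ref{Exboundary}, $\R^p$ is the only convex set on which \eqref{original}
holds for all fields and penalties. On this set Theorem~\ref{Tmain} proves it with no
extra assumption. For other sets, the factor $5/4$ in \eqref{main} cannot be lowered
below $1$. Indeed, take the field of the example and $\pen\equiv0$ on a ball $\Theta$
of radius $\delta\le\epsilon/2$. Then $\QQ(\varrho)=1$ and
$e^{\HH_\epsilon(\varrho)}=\alpha=(\delta/\epsilon)^p$, which tends to zero with
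$\delta$.

\subsubsection*{Constants and scope}
Lemmas~5.6--5.8 of \citet{S09}, used as stated, restrict $\lambda$ to
$\lambda^*/\sqrt{\nu_1}$ and lead to a larger multiple of $\log\nu_1$ than
\eqref{original} shows. The argument below gives the announced range and the announced
multiple. It relies on the gradient, and we make no claim about the auxiliary results
of that paper for nonsmooth fields on general spaces.

\section{A penalized bound for a smooth random field}
\label{Sproof}

Put $Y(\theta)=\LL(\theta,\theta_0)+\MM(\theta,\theta_0)$ and $m(\theta)=\E Y(\theta)$.
Then
\[
 \E e^{Y(\theta)}=1,\qquad Y(\theta)=\zeta(\theta)-\zeta(\theta_0)+m(\theta).
\]
No regularity of $m$ is needed. Fix the constants
\[
 \lambda=\frac{\varrho\epsilon}{1-\varrho},\qquad
 \beta=\min\Bigl\{\frac{1-\varrho}2,\frac14\Bigr\},\qquad
 r=\frac{2\beta}{1-\varrho}\le1,\qquad
 c=\frac\varrho\beta ,
\]
and the convex sets
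\[
 \DD_\theta=\{v:\|v\|_\theta\le r\epsilon\},\qquad
 \EE_\theta=\nu_1^{-1/2}\DD_\theta,\qquad
 F_\theta=\Theta\cap(\theta+\EE_\theta).
\]
As $cr\epsilon=2\lambda\le2\lambda^*$, condition $(ED)$ gives
\begin{equation}
\label{mgf}
 \E\exp\{c\,v^\top\nabla\zeta(y)\}\le e^{2\lambda^2},
 \qquad y\in\Theta,\ v\in\DD_y .
\end{equation}
Below, $\theta$ and $a$ denote points with finite penalty. The relative overlap of two
sets is
\[
 k(\theta,a)\eqdef\frac{|F_\theta\cap F_a|}{\sqrt{|F_\theta|\,|F_a|}}\le1 .
\]

\begin{lemma}
\label{Lgeom}
It holds $|F_\theta|\ge\alpha|\EE_\theta|$. Moreover, for every $y\in F_\theta$,
\[
 \EE_\theta\subseteq\DD_y,\qquad
 \det V(\theta)\le\nu_1^p\det V(y),\qquad
 \pen_\epsilon(y)\le\pen(\theta).
\]
\end{lemma}

\begin{proof}
For $r=1$ the first claim is the definition of $\alpha$. It persists for $r<1$ because
the contraction towards $\theta$ with ratio $r$ maps $\Theta$ into itself. The other
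claims follow from $(V)$ once we show that $\dist(\theta,y)\le\epsilon$. With
$v=y-\theta$, the function
$\dist^2(\theta,\theta+tv)=t\int_0^t\|v\|^2_{\theta+sv}\,ds$ is continuous and
nondecreasing in $t$. If it equalled $\epsilon^2$ at some $t<1$, then $(V)$ would apply
for all $s\le t$ and give $\epsilon^2\le t^2\nu_1\|v\|_\theta^2<\epsilon^2$, which is
impossible.
\end{proof}

\subsection{A local bound}

Introduce the positive random variables
\[
 N_a=\frac{e^{-2\lambda^2}}{|F_a|}\int_{F_a}e^{c[\zeta(x)-\zeta(a)]}\,dx,
 \qquad
 \Psi(y)=\frac{e^{-2\lambda^2}}{|\DD_y|}\int_{\DD_y}e^{c\,v^\top\nabla\zeta(y)}\,dv .
\]

\begin{theorem}
\label{Tlocal}
It holds $\E N_a\le1$ and $\E\Psi(y)\le1$. For any $\theta$ and $a$, almost surely,
\begin{equation}
\label{local}
 k(\theta,a)^3\,e^{c[\zeta(\theta)-\zeta(a)]}
 \le\varkappa\,\Bigl(\frac{|F_\theta|}{|F_a|}\Bigr)^{1/2}N_a\,
 \frac1{|F_\theta|}\int_{F_\theta}\Psi(y)\,dy,
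 \qquad
 \varkappa\eqdef\frac{(4e)^pe^{4\lambda^2}}\alpha .
\end{equation}
\end{theorem}

\begin{proof}
The bound for $\E\Psi(y)$ is \eqref{mgf}. If $x\in F_a$, then $x-a\in\DD_y$ for all $y$
on the segment from $a$ to $x$, by Lemma~\ref{Lgeom}. Jensen's inequality along this
segment and \eqref{mgf} give $\E N_a\le1$.

To prove \eqref{local}, we may assume that $K=F_\theta\cap F_a$ has positive volume.
Let $X$ and $X'$ be independent and uniform on $K$, and write $\langle\cdot\rangle$ for
the average over them with the field held fixed. Put
\[
 W=(X+X')/2\in K,\qquad y_t=\theta+t(W-\theta)\in F_\theta,\quad 0<t\le1 .
\]
By \eqref{mgf} and Lemma~\ref{Lgeom}, $\E\|\nabla\zeta(y)\|$ is bounded on $F_\theta$.
So $\int_0^1\langle\|\nabla\zeta(y_t)\|\rangle\,dt$ is almost surely finite, which
justifies the averages and the use of Fubini's theorem below.

Given $X'$, the point $W$ is uniform on a set of volume $2^{-p}|K|$. Hence its density
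is at most $2^p/|K|$, and by Jensen's inequality
\begin{equation}
\label{first}
 e^{c\langle\zeta(W)-\zeta(a)\rangle}\le\frac{2^p|F_a|}{|K|}\,e^{2\lambda^2}N_a .
\end{equation}

Next, $y_t$ is symmetric in $X$ and $X'$, so the direction $\theta-W$ can be replaced
by $\theta-X$ under the average:
\[
 \langle\zeta(\theta)-\zeta(W)\rangle
 =\int_0^1\bigl\langle(\theta-W)^\top\nabla\zeta(y_t)\bigr\rangle\,dt
 =\int_0^1\bigl\langle(\theta-X)^\top\nabla\zeta(y_t)\bigr\rangle\,dt .
\]
The point of this replacement is that position and direction now have a joint density.
The affine map $(X,X')\mapsto(y_t,\theta-X)$ has Jacobian $(t/2)^p$ in absolute value.
So this density is at most $(2/t)^p|K|^{-2}$, and it is supported in
$F_\theta\times\EE_\theta$. Apply Jensen's inequality for each $t$ and use
$\int_0^1\log(2/t)\,dt=\log(2e)$ to get
\[
 e^{c\langle\zeta(\theta)-\zeta(W)\rangle}
 \le\frac{(2e)^p}{|K|^2}\int_{F_\theta}\int_{\EE_\theta}
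 e^{c\,v^\top\nabla\zeta(y)}\,dv\,dy .
\]
The mean of $e^{v^\top g}$ over a centered ellipsoid equals the mean of $\cosh(sz_1)$
over $z$ in the unit ball, where $s$ is the maximum of $v^\top g$ on the ellipsoid. It
therefore grows with the ellipsoid. Since $\EE_\theta\subseteq\DD_y$, we obtain
\begin{equation}
\label{second}
 e^{c\langle\zeta(\theta)-\zeta(W)\rangle}
 \le\frac{(2e)^p|\EE_\theta|}{|K|^2}\,e^{2\lambda^2}\int_{F_\theta}\Psi(y)\,dy .
\end{equation}
Multiplying \eqref{first} by \eqref{second} and using
$|\EE_\theta|\le|F_\theta|/\alpha$ gives \eqref{local}.
\end{proof}

\subsection{A global bound}

Let $T$ be a finite set of points with weights $w_a>0$, and define
\[
 u(x)\eqdef\max_{a\in T}\frac{w_a\mathbf{1}(x\in F_a)}{|F_a|},
 \qquad U\eqdef\int u(x)\,dx .
\]
The next result holds for arbitrary sets $F_a$ of finite positive measure. For disjoint
sets it is the union bound.

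\begin{theorem}
\label{Tglobal}
Let $\xi_a$ and $A_a$, $a\in T$, be nonnegative random variables with $\E A_a\le w_a$.
Suppose that for some nonrandom numbers $h_a>0$, almost surely,
\begin{equation}
\label{pair}
 k(\theta,a)\,\xi_\theta/h_\theta\le A_a/h_a,\qquad\theta,a\in T .
\end{equation}
Then $\E\max_{\theta\in T}\xi_\theta\le U$.
\end{theorem}

\begin{proof}
The case $\theta=a$ shows that each $\xi_a$ is integrable. Let $\hat\theta$ be the
first maximizer of $\xi_\theta$ in a fixed ordering of $T$. Put
$\mu_\theta=\E[\xi_\theta\mathbf{1}(\hat\theta=\theta)]$ and
$M=\sum_\theta\mu_\theta=\E\max_\theta\xi_\theta$. Taking expectations in \eqref{pair}
at $\theta=\hat\theta$ gives $\sum_\theta k(\theta,a)\mu_\theta/h_\theta\le w_a/h_a$.
Multiply by $\mu_ah_a/w_a$ and sum over $a$:
\[
 M\ge\sum_{\theta,a}k(\theta,a)\,\mu_\theta\mu_a\,\frac{h_a}{h_\theta w_a}
 \ge\sum_{\theta,a}k(\theta,a)\,\frac{\mu_\theta\mu_a}{\sqrt{w_\theta w_a}}
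 =\int f^2,
 \qquad
 f\eqdef\sum_a\frac{\mu_a\mathbf{1}_{F_a}}{\sqrt{w_a|F_a|}} .
\]
The second inequality comes from averaging the terms $(\theta,a)$ and $(a,\theta)$ and
bounding the arithmetic mean below by the geometric mean. This is where $h$ cancels.
On the other hand, $u\ge w_a/|F_a|$ on $F_a$, so by the Cauchy--Schwarz inequality
\[
 M=\int\sum_a\frac{\mu_a\mathbf{1}_{F_a}}{|F_a|}\le\int f\sqrt u\le\sqrt{MU}.
 \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{Tmain}}

Fix a finite set $T$ of points with finite penalty, and take
$w_a=e^{-\varrho\pen(a)}$. Define $B=\int u(y)\Psi(y)\,dy$. Then $B>0$ and $\E B\le U$,
and the mean of $\Psi$ over $F_\theta$ is at most $B/w_\theta$ for every $\theta\in T$.

Put $b=1-\beta$. The choice of $\beta$ ensures that $3\beta\le b$ and
$\varrho+\beta\le b$. Raise \eqref{local} to the power $\beta$, and use
$c\beta=\varrho$ and $k^b\le k^{3\beta}$:
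\[
 k(\theta,a)^b\,e^{\varrho[Y(\theta)-Y(a)]}
 \le\Bigl(\frac{\varkappa BN_a}{w_\theta}\Bigr)^\beta\frac{g_\theta}{g_a},
 \qquad g_\theta\eqdef e^{\varrho m(\theta)}|F_\theta|^{\beta/2}.
\]
After taking the power $1/b$, this is \eqref{pair} with
\[
 \xi_\theta=\Bigl(\frac{w_\theta e^{\varrho Y(\theta)}}{(\varkappa B)^\beta}\Bigr)^{1/b},
 \qquad
 A_a=w_a\bigl(e^{\varrho Y(a)}N_a^\beta\bigr)^{1/b},
 \qquad
 h_\theta=w_\theta\,g_\theta^{1/b}.
\]
Since $\E e^{Y(a)}=1$, $\E N_a\le1$ and $\varrho+\beta\le b$, H\"older's inequality
gives $\E A_a\le w_a$. Theorem~\ref{Tglobal} and H\"older's inequality now yield
\begin{equation}
\label{finite}
 \E\max_{\theta\in T}e^{\varrho[Y(\theta)-\pen(\theta)]}
 =\E\Bigl[\bigl(\max_{\theta\in T}\xi_\theta\bigr)^b(\varkappa B)^\beta\Bigr]
 \le U^b(\varkappa U)^\beta=\varkappa^\beta U .
\end{equation}

We have $|\EE_a|=\omega_p(r\epsilon)^p\nu_1^{-p/2}/\sqrt{\det V(a)}$. Hence, by
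Lemma~\ref{Lgeom}, for $x\in F_a$,
\[
 \frac{w_a}{|F_a|}\le
 \frac{\nu_1^p\sqrt{\det V(x)}}{\alpha\,\omega_p(r\epsilon)^p}\,
 e^{-\varrho\pen_\epsilon(x)},
 \qquad\text{so that}\qquad
 U\le\alpha^{-1}(\nu_1/r)^p\,e^{\HH_\epsilon(\varrho)} .
\]
This bound does not depend on $T$. Choose countably many points with finite penalty
whose images are dense in the graph of the nonrandom function $m-\pen$. As $\zeta$ is
continuous, $Y-\pen$ has the same supremum over these points as over $\Theta$. In
particular, the supremum is measurable, and monotone convergence in \eqref{finite}
gives
\[
 \log\QQ(\varrho)\le4\beta\lambda^2
 +p\Bigl\{\beta\log(4e)+\log\frac1r\Bigr\}
 +\HH_\epsilon(\varrho)+p\log\nu_1+(1+\beta)\log\frac1\alpha .
\]
Here $4\beta\lambda^2\le2(1-\varrho)\lambda^2=2\epsilon^2\varrho^2/(1-\varrho)$ and
$1+\beta\le5/4$. It remains to bound the expression in braces. If $\varrho\ge1/2$, then
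$r=1$ and it equals $\frac12(1-\varrho)\log(4e)<1.2\,(1-\varrho)<c_0(1-\varrho)$. If
$\varrho<1/2$, then $\beta=1/4$, and by $\log x\le x/e$ it equals
\[
 \log\bigl\{2(4e)^{1/4}(1-\varrho)\bigr\}
 \le2(4e)^{1/4}e^{-1}(1-\varrho)=c_0(1-\varrho).
\]
This proves \eqref{main}. \qed

\begin{thebibliography}{99}

\bibitem[Bednorz(2006)]{Be}
Bednorz, W. (2006). A theorem on majorizing measures.
\emph{Ann. Probab.} \textbf{34}, 1771--1781.

\bibitem[Belomestny and Spokoiny(2013)]{BS}
Belomestny, D. and Spokoiny, V. (2013). Concentration inequalities for smooth random
fields. arXiv:1307.1565.

\bibitem[Catoni(2007)]{Ca}
Catoni, O. (2007). \emph{PAC-Bayesian Supervised Classification}.
IMS Lecture Notes Monograph Series \textbf{56}.

\bibitem[Chung and Erd\H{o}s(1952)]{CE}
Chung, K.~L. and Erd\H{o}s, P. (1952). On the application of the Borel--Cantelli lemma.
\emph{Trans. Amer. Math. Soc.} \textbf{72}, 179--186.

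\bibitem[Garsia et~al.(1970)]{GRR}
Garsia, A.~M., Rodemich, E. and Rumsey, H. (1970). A real variable lemma and the
continuity of paths of some Gaussian processes.
\emph{Indiana Univ. Math. J.} \textbf{20}, 565--578.

\bibitem[Gilbarg and Trudinger(1983)]{GT}
Gilbarg, D. and Trudinger, N.~S. (1983). \emph{Elliptic Partial Differential Equations
of Second Order}, 2nd ed. Springer.

\bibitem[Golubev and Spokoiny(2009)]{GS}
Golubev, Yu. and Spokoiny, V. (2009). Exponential bounds for minimum contrast
estimators. \emph{Electron. J. Stat.} \textbf{3}, 712--746.

\bibitem[Ibragimov and Khas'minskij(1981)]{IH}
Ibragimov, I.~A. and Khas'minskij, R.~Z. (1981). \emph{Statistical Estimation:
Asymptotic Theory}. Springer.

\bibitem[Liu(2025)]{Liu}
Liu, J. (2025). Simple and sharp generalization bounds via lifting. arXiv:2508.18682.

\bibitem[Motzkin and Straus(1965)]{MS}
Motzkin, T.~S. and Straus, E.~G. (1965). Maxima for graphs and a new proof of a theorem
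of Tur\'an. \emph{Canad. J. Math.} \textbf{17}, 533--540.

\bibitem[Spokoiny(2009)]{S09}
Spokoiny, V. (2009). A penalized exponential risk bound in parametric estimation.
arXiv:0903.1721.

\bibitem[Spokoiny(2012)]{S12}
Spokoiny, V. (2012). Parametric estimation. Finite sample theory.
\emph{Ann. Statist.} \textbf{40}, 2877--2909.

\bibitem[Zhivotovskiy(2024)]{Zh}
Zhivotovskiy, N. (2024). Dimension-free bounds for sums of independent matrices and
simple tensors via the variational principle. \emph{Electron. J. Probab.} \textbf{29}.

\end{thebibliography}

\end{document}
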